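\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wI}{\widetilde{I}}
\newcommand{\wg}{\widetilde{g}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ug}{\underline{g}}
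\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Short proofs for Lyubeznik numbers]{Short proofs for Lyubeznik numbers under localization and polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee, N\'u\~nez-Betancourt, and Yanagawa proved that polarizing a monomial ideal only shifts its Lyubeznik table. We deduce this from one observation: undoing a step of the polarization gives a split surjection of \v{C}ech complexes. The proof needs no theory of multigraded modules, and it applies at every prime containing the ideal. We also give a direct proof of their global bound for Lyubeznik numbers in prime characteristic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
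The Lyubeznik numbers $\lambda_{i,j}(R)$ of a local ring containing a field were defined in \cite{Lyu93} as Bass numbers of local cohomology modules of a regular ring that maps onto $R$ or its completion. They record topological information about $R$ \cite{GS98,Zha07}. For Stanley--Reisner rings they have been described through multigraded $\Ext$ modules, Alexander duality, and the homology of links \cite{Yan01,AMV14,AMY18,HSW26}.

Banerjee, N\'u\~nez-Betancourt, and Yanagawa \cite{BNY15} established two main theorems about these invariants, and we reprove both. The first concerns localization.

\begin{maintheorem}[{\cite{BNY15}; see Theorem \ref{ThmBound}}]
If $R$ is a homomorphic image of a finite-dimensional regular Noetherian ring of characteristic $p>0$, then the set
$$\{\lambda_{i,j}(R_\fp)\mid i,j\in\NN,\ \fp\in\Spec(R)\}$$
is bounded.
\end{maintheorem}

Related bounds in characteristic zero appear in \cite{Put14,IP25}. The proof in \cite{BNY15} quotes an inequality between the Bass numbers of an $F$-module and those of its generator \cite[Remark 2.13]{Lyu97}. That inequality goes back to Huneke and Sharp \cite{HS93}, who studied the effect of Frobenius on injective resolutions. We keep the idea of \cite{BNY15} of bounding by the ranks in one free resolution, but we apply Frobenius to that resolution, so the inequality is not needed. For this theorem our contribution is a shortcut in the known argument.

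The second theorem concerns polarization, and here our argument is different from the original one.

\begin{maintheorem}[{\cite{BNY15}; see Theorem \ref{ThmPol}}]
Let $I$ be a proper monomial ideal of a polynomial ring $S$ over a field, with polarization $\wI\subset\wS$. Write $\m$ and $\fn$ for the homogeneous maximal ideals of $S$ and $\wS$, and put $h=\dim(\wS/\wI)-\dim(S/I)$. For all $i$ and $j$,
$$\lambda_{i,j}\bigl((\wS/\wI)_\fn\bigr)=\lambda_{i-h,j-h}\bigl((S/I)_\m\bigr).$$
\end{maintheorem}

The proof in \cite{BNY15}, which is the only one we have found, rests on three results:
\begin{enumerate}
\item Yanagawa's formula for the Lyubeznik numbers of a squarefree monomial ideal as degree zero parts of iterated $\Ext$ modules \cite{Yan01};
\item the duality theorem for the two polarization functors on positively determined modules \cite[Theorem 4.4]{Yan12};
\item the theorem of Ene and Okazaki on $\Ext$ and the radical functor \cite[Theorem 2.3]{EO13}.
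\end{enumerate}
We use none of these. If a variable $y$ occurs in the generators only together with a variable $x$, then the substitution $y\mapsto x$ induces a \emph{split} surjection of \v{C}ech complexes (Lemma \ref{LemmaSplit}). It follows that $y-x$ is a nonzerodivisor on each local cohomology module, and reducing a free resolution modulo $y-x$ finishes the proof. The argument also gives the equality at every prime containing $I$, and it applies to some non-standard polarizations (Remark \ref{RemNonStandard}).

Cutting by one difference of variables at a time is the classical way to show that polarization preserves Betti numbers \cite{Fro82}. The behavior under polarization of the modules $\Ext^k_S(S/I,S)$ and $H^k_\m(S/I)$ was studied in \cite{Sba01,Miy06}, and Lyubeznik numbers modulo an element were studied in \cite{NSW19}. The step that we have not found in earlier work is the splitting, which lets the classical scheme be applied directly to $H^k_I(S)$.

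%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section fixes notation and lists the standard facts that we use. General references are \cite{BH98,ILL07}.

\subsection{Local cohomology and Lyubeznik numbers}
Let $S$ be a Noetherian ring and let $I$ be generated by $\uf=f_1,\ldots,f_\ell$. For $\sigma\subset\{1,\ldots,\ell\}$, put $f_\sigma=\prod_{c\in\sigma}f_c$. The module $H^k_I(S)$ is the $k$-th cohomology of the \v{C}ech complex $C^\bullet(\uf;S)$. Its terms are
$$C^k(\uf;S)=\bigoplus_{|\sigma|=k}S_{f_\sigma},$$
and its differential is made of the localization maps, with signs that depend only on the index sets. This complex is the direct limit over $m$ of the Koszul cochain complexes $\cK^\bullet(f_1^m,\ldots,f_\ell^m;S)$.

For a prime $\fp$ with residue field $\kappa(\fp)$, the Bass numbers of an $S$-module $M$ are $\mu^i(\fp,M)=\dim_{\kappa(\fp)}\Ext^i_{S_\fp}(\kappa(\fp),M_\fp)$.

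\begin{definition}[{see \cite[Section 4]{Lyu93}}]\label{DefLyu}
Suppose that $S$ is regular and contains a field, and let $\fp\supset I$ be a prime of height $d$. The \emph{Lyubeznik numbers} of $(S/I)_\fp$ are
$$\lambda_{i,j}\bigl((S/I)_\fp\bigr)=\mu^i\bigl(\fp,H^{d-j}_I(S)\bigr).$$
They depend only on the local ring $(S/I)_\fp$, and they agree with those of its completion. We allow all $i,j\in\ZZ$; the value is zero if $i<0$ or $j<0$.
\end{definition}

\begin{remark}
If $S_\fp$ is regular of dimension $d$, then the Koszul complex on a regular system of parameters is a free resolution of $\kappa(\fp)$. This complex is self-dual \cite[Proposition 1.6.10]{BH98}. Hence, for every $S$-module $M$, finitely generated or not, and every $i\in\ZZ$,
\begin{equation}\label{EqTor}
\mu^i(\fp,M)=\dim_{\kappa(\fp)}\Tor^S_{d-i}(\kappa(\fp),M).
\end{equation}
\end{remark}

\subsection{Monomial ideals and polarization}\label{SubsecPol}
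Let $K$ be a field, and let $I\subsetneq S=K[x_1,\ldots,x_n]$ be generated by monomials $g_1,\ldots,g_\ell$. For each $r$, fix an integer $\alpha_r\geq1$ that is at least the exponent of $x_r$ in every $g_c$.

\begin{definition}
Put $\wS=K[x_{r,s}\mid 1\leq r\leq n,\ 1\leq s\leq\alpha_r]$. For $g=\prod_r x_r^{e_r}$ with $e_r\leq\alpha_r$, put $\wg=\prod_r x_{r,1}\cdots x_{r,e_r}$. The \emph{polarization} of $I$ is $\wI=(\wg_1,\ldots,\wg_\ell)\subset\wS$.
\end{definition}

The $K$-algebra map $\rho:\wS\to S$ with $\rho(x_{r,s})=x_r$ sends $\wg_c$ to $g_c$. The only other property of polarization that we need is this:
\begin{equation}\label{EqFirst}
\text{if $x_{r,s}$ divides $\wg_c$, then $x_{r,1}$ divides $\wg_c$.}
\end{equation}

\subsection{The Frobenius functor}
Let $S$ be a regular Noetherian ring of characteristic $p>0$, and let $\cF^e$ denote base change along $s\mapsto s^{p^e}$. This functor takes $S^b$ to $S^b$ and raises the entries of a matrix to the power $p^e$. It is exact by Kunz's theorem \cite{Kun69}. An \emph{$F$-finite $F$-module} \cite{Lyu97} is, as an $S$-module, a direct limit of a system $M\to\cF M\to\cF^2M\to\cdots$ with $M$ finitely generated. We need nothing else about such modules.

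%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localization and a global bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
As in \cite{BNY15}, we prove the bound for all $F$-finite $F$-modules.

\begin{theorem}\label{ThmBound}
Let $S$ be a regular Noetherian ring of characteristic $p>0$ and finite dimension $n$. Let $\cM=\varinjlim_e\cF^eM$, where $M$ is finitely generated and the transition maps are arbitrary. Then some integer $B$ satisfies $\mu^i(\fp,\cM)\leq B$ for all $i\in\NN$ and $\fp\in\Spec(S)$. Moreover, for each ideal $I\subset S$, the numbers $\lambda_{i,j}((S/I)_\fp)$ are bounded independently of $i$, $j$, and $\fp\supset I$.
\end{theorem}

\begin{proof}
Choose a free resolution $G_\bullet$ of $M$ with $G_a=S^{b_a}$ of finite rank. Then $\cF^eG_\bullet$ is a free resolution of $\cF^eM$ with the same ranks, so $\Tor^S_a(\kappa(\fp),\cF^eM)$ has dimension at most $b_a$. A direct limit of vector spaces of dimension at most $b_a$ has dimension at most $b_a$, because any finite subset of the limit comes from a single term. Since $\Tor$ commutes with direct limits,
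$$\dim_{\kappa(\fp)}\Tor^S_a(\kappa(\fp),\cM)\leq b_a.$$
By \eqref{EqTor}, we may take $B=\max\{b_0,\ldots,b_n\}$.

Now let $I=(f_1,\ldots,f_\ell)$. We have $\cK^\bullet(f_1^{p^e},\ldots,f_\ell^{p^e};S)=\cF^e\cK^\bullet(\uf;S)$, and $\cF^e$ is exact. Therefore
$$H^k_I(S)\cong\varinjlim_e\cF^eH^k\bigl(\cK^\bullet(\uf;S)\bigr).$$
The first claim applies to each of these modules, and they vanish unless $0\leq k\leq\ell$.
\end{proof}

\begin{remark}
The hypothesis $\dim(S)<\infty$ can be removed by a standard argument. The free loci of the successive syzygies in $G_\bullet$ form an increasing sequence of open subsets of $\Spec(S)$. They cover $\Spec(S)$ because $S$ is regular, so one of them is all of $\Spec(S)$. Thus $M$, and hence every $\cF^eM$, has projective dimension at most some fixed $r$. Then $B=\max\{b_0,\ldots,b_r\}$ works.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
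\section{Polarization and Lyubeznik numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We begin with the splitting, which does not involve monomials.

\begin{lemma}\label{LemmaSplit}
Let $S$ be a Noetherian ring, let $T=S[t]$, and let $\pi:T\to S$ be evaluation at $t=0$. Take $f_1,\ldots,f_\ell\in T$, and put $g_c=\pi(f_c)$, $J=(\uf)\subset T$, and $I=(\ug)\subset S$. Suppose that each $g_c$ divides a power of $f_c$ in $T$. Then for every $k$ there is an exact sequence of $T$-modules
$$0\to H^k_J(T)\xrightarrow{\ t\ }H^k_J(T)\to H^k_I(S)\to0.$$
\end{lemma}

\begin{proof}
Localizing $0\to T\xrightarrow{t}T\xrightarrow{\pi}S\to0$ at each $f_\sigma$ gives an exact sequence of complexes
$$0\to C^\bullet(\uf;T)\xrightarrow{\ t\ }C^\bullet(\uf;T)\xrightarrow{\ \pi\ }C^\bullet(\ug;S)\to0.$$
By hypothesis, $g_\sigma$ is a unit in $T_{f_\sigma}$. So the inclusion $S\subset T$ extends to a ring map $\iota_\sigma:S_{g_\sigma}\to T_{f_\sigma}$. A ring map out of $S_{g_\sigma}$ is determined by its restriction to $S$. Hence the $\iota_\sigma$ commute with the localization maps, and $\pi\iota_\sigma$ is the identity. In other words, they form a map of complexes of $S$-modules that is a section of $\pi$. Thus $\pi$ is surjective on cohomology, and the long exact sequence breaks into the stated short ones.
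\end{proof}

\begin{theorem}\label{ThmPol}
In the notation of Subsection \ref{SubsecPol}, put $h=\dim(\wS/\wI)-\dim(S/I)$. Let $\fp\supset I$ be a prime of $S$, and let $\fq=\rho^{-1}(\fp)$. Then for all $i,j\in\ZZ$,
$$\lambda_{i,j}\bigl((\wS/\wI)_\fq\bigr)=\lambda_{i-h,j-h}\bigl((S/I)_\fp\bigr).$$
In particular, this holds for the homogeneous maximal ideals $\fp=\m$ and $\fq=\fn$.
\end{theorem}

\begin{proof}
Identify $x_r$ with $x_{r,1}$. Then $\rho$ is the composite of the substitutions $x_{r,s}\mapsto x_{r,1}$ with $s\geq2$, performed one at a time. Each substitution preserves \eqref{EqFirst} for the variables that remain. It therefore suffices to show that one substitution lowers the dimension by one and shifts both indices by one.

We change notation to describe such a step. Now $S$ is a polynomial ring over $K$, $x$ is one of its variables, $T=S[y]$, and $\pi:T\to S$ substitutes $x$ for $y$. The ideal $J\subsetneq T$ is generated by monomials $f_c$ such that $y\mid f_c$ implies $x\mid f_c$. We put $g_c=\pi(f_c)$, $I=\pi(J)$, and $\fq=\pi^{-1}(\fp)$ for a prime $\fp\supset I$.

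Let $t=y-x$, so that $T=S[t]$. Every variable dividing $g_c$ divides $f_c$, so $g_c$ divides a power of $f_c$. By Lemma \ref{LemmaSplit}, $t$ is a nonzerodivisor on $H^k_J(T)$, with quotient $H^k_I(S)$. Hence, if $G_\bullet$ is a free resolution of $H^k_J(T)$ over $T$, then $G_\bullet/tG_\bullet$ is a free resolution of $H^k_I(S)$ over $S$. Since $t\in\fq$ and $\kappa(\fq)=\kappa(\fp)$, this gives
$$\Tor^T_a\bigl(\kappa(\fq),H^k_J(T)\bigr)\cong\Tor^S_a\bigl(\kappa(\fp),H^k_I(S)\bigr)\qquad\text{for all }a,k\in\ZZ.$$
If $\fq$ has height $d$, then $\fp$ has height $d-1$, because $S_\fp=T_\fq/tT_\fq$. Taking $a=d-i$ and $k=d-j$, we obtain from \eqref{EqTor} and Definition \ref{DefLyu} that
$$\lambda_{i,j}\bigl((T/J)_\fq\bigr)=\lambda_{i-1,j-1}\bigl((S/I)_\fp\bigr).$$

It remains to check that $\dim(T/J)=\dim(S/I)+1$. The inequality $\geq$ holds because $J\subset\sqrt{IT}$. The inequality $\leq$ holds because $S/I$ is the quotient of the graded ring $T/J$ by the linear form $t$.
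\end{proof}

\begin{remark}
Some authors omit from $\wS$ the variables that do not occur in $\wI$. This does not affect the theorem at the homogeneous maximal ideals. Indeed, the same proof, with $t$ equal to an unused variable, shows that adjoining one raises the dimension and both indices by one.
\end{remark}

\begin{remark}\label{RemNonStandard}
The proof never uses that $\wI$ is squarefree. Theorem \ref{ThmPol} thus holds for any monomials $\wg_c$ that satisfy $\rho(\wg_c)=g_c$ and \eqref{EqFirst}, possibly after renumbering the copies of each variable. It was observed in \cite[Section 5]{BNY15} that a non-standard polarization can change the Lyubeznik table. The ideal given there has the generators $x_1x_2y_3$ and $x_1y_2z_3$, so no numbering of the copies of $y$ satisfies \eqref{EqFirst}.
\end{remark}

The same failure can be seen by hand in four variables.

\begin{example}
Let $T=K[x,y,u,v]$, with homogeneous maximal ideal $\fn$, and let
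$$J=(x,u)\cap(y,v)=(xy,xv,uy,uv).$$
The form $y-x$ is a nonzerodivisor on $T/J$, so $J$ is a non-standard polarization of $(x^2,xv,xu,uv)\subset K[x,u,v]$. Here $y$ occurs without $x$, and $x$ occurs without $y$. The Mayer--Vietoris sequence gives $H^3_J(T)\cong H^4_\fn(T)$. So $y-x$ is a zerodivisor on $H^3_J(T)$, and $\lambda_{0,1}((T/J)_\fn)=1$, whereas the shift formula would give $\lambda_{-1,0}=0$. Thus the divisibility hypothesis in Lemma \ref{LemmaSplit} cannot be replaced by the regularity of $t$ on $T/J$.
\end{example}

\begin{thebibliography}{AMV14}

\bibitem[AMV14]{AMV14}
J.~\`Alvarez Montaner and A.~Vahidi, \emph{Lyubeznik numbers of monomial ideals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1829--1855.

\bibitem[AMY18]{AMY18}
J.~\`Alvarez Montaner and K.~Yanagawa, \emph{Lyubeznik numbers of local rings and linear strands of graded ideals}, Nagoya Math. J. \textbf{231} (2018), 23--54.

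\bibitem[BNY15]{BNY15}
A.~Banerjee, L.~N\'u\~nez-Betancourt, and K.~Yanagawa, \emph{Properties of Lyubeznik numbers under localization and polarization}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1409.7144.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[EO13]{EO13}
V.~Ene and R.~Okazaki, \emph{On the radical of multigraded modules}, J. Algebra \textbf{388} (2013), 10--21.

\bibitem[Fr\"o82]{Fro82}
R.~Fr\"oberg, \emph{A study of graded extremal rings and of monomial rings}, Math. Scand. \textbf{51} (1982), 22--34.

\bibitem[GS98]{GS98}
R.~Garc\'ia L\'opez and C.~Sabbah, \emph{Topological computation of local cohomology multiplicities}, Collect. Math. \textbf{49} (1998), 317--324.

\bibitem[HSW26]{HSW26}
K.~He, F.~Suwayyid, and G.-W.~Wei, \emph{Persistent Bass numbers and persistent Lyubeznik numbers of Stanley--Reisner rings}, arXiv:2611.26813.

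\bibitem[HS93]{HS93}
C.~Huneke and R.~Y.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{339} (1993), 765--779.

\bibitem[IP25]{IP25}
S.~S.~Islam and T.~J.~Puthenpurakal, \emph{Bounds on Bass numbers of local cohomology modules}, arXiv:2511.05450.

\bibitem[ILL07]{ILL07}
S.~B.~Iyengar, G.~J.~Leuschke, A.~Leykin, C.~Miller, E.~Miller, A.~K.~Singh, and U.~Walther, \emph{Twenty-four hours of local cohomology}, Grad. Stud. Math. \textbf{87}, Amer. Math. Soc., 2007.

\bibitem[Kun69]{Kun69}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Lyu93]{Lyu93}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem[Lyu97]{Lyu97}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

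\bibitem[Miy06]{Miy06}
M.~Miyazaki, \emph{Behavior of local cohomology modules under polarization}, arXiv:math/0604633.

\bibitem[NSW19]{NSW19}
L.~N\'u\~nez-Betancourt, S.~Spiroff, and E.~Witt, \emph{Connectedness and Lyubeznik numbers}, Int. Math. Res. Not. (2019); arXiv:1711.03655.

\bibitem[Put14]{Put14}
T.~J.~Puthenpurakal, \emph{On injective resolutions of local cohomology modules}, Illinois J. Math. \textbf{58} (2014); arXiv:1312.5852.

\bibitem[Sba01]{Sba01}
E.~Sbarra, \emph{Upper bounds for local cohomology for rings with given Hilbert function}, Comm. Algebra \textbf{29} (2001), 5383--5409.

\bibitem[Yan01]{Yan01}
K.~Yanagawa, \emph{Bass numbers of local cohomology modules with supports in monomial ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 45--60.

\bibitem[Yan12]{Yan12}
K.~Yanagawa, \emph{Sliding functor and polarization functor for multigraded modules}, Comm. Algebra \textbf{40} (2012); arXiv:1010.4112.

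\bibitem[Zha07]{Zha07}
W.~Zhang, \emph{On the highest Lyubeznik number of a local ring}, Compos. Math. \textbf{143} (2007), 82--88.

\end{thebibliography}

\end{document}
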